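\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[mathscr]{eucal}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{Thm}[equation]{Theorem}
\newtheorem*{Thm*}{Theorem}
\newtheorem{Prop}[equation]{Proposition}
\newtheorem{Lem}[equation]{Lemma}
\newtheorem{Cor}[equation]{Corollary}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{remark}
\newtheorem{Def}[equation]{Definition}
\newtheorem{Rec}[equation]{Recollection}
\newtheorem{Conv}[equation]{Convention}
\newtheorem{Rem}[equation]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\StMod}{StMod}
\DeclareMathOperator{\stmod}{stmod}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
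\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spc}{Spc}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Thick}{Thick}
\DeclareMathOperator{\Loc}{Loc}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\tr}{tr}
\newcommand{\cat}[1]{\mathscr{#1}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\kos}{/\!\!/}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\Hev}{H^{\mathrm{ev}}}

\begin{document}

\title{Stratifying integral representations via the diagonal}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{18G65, 18G80, 20C10, 20J06}

\begin{abstract}
We give a short proof of Barthel's classification of the localizing tensor
ideals in the integral stable module category of a finite group $G$. The
argument works over every Noetherian commutative ring. It does not assume the
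modular case, due to Benson, Iyengar, and Krause, or any knowledge of the Balmer
spectrum, and it makes no reduction to elementary abelian subgroups. Instead,
transfers of Euler classes give a criterion for an object to be built from
objects induced from a given subgroup, and we apply this criterion once, to the
diagonal in $G\times G$.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

For most finite groups $G$ there is no hope of listing the integral
representations up to isomorphism. One can still ask when one representation can
be built from another using sums, summands, exact sequences, and tensor
products. The answer is governed by the cohomology ring of $G$, and the purpose
of this paper is to give a short proof of this fact.

Let $\cat O$ be a Dedekind domain. An $\cat O[G]$-lattice is an
$\cat O[G]$-module, of any rank, that is projective over $\cat O$. Lattices form
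an exact category $\Lat(G,\cat O)$ with tensor product $\otimes_{\cat O}$, and
factoring out the projective modules leaves a tensor-triangulated category
$\StMod(G,\cat O)$. For $\cat O$ of characteristic $0$, the following is the
main theorem of \cite{Bar21}.

\begin{Thm*}[Barthel]
Support gives a bijection from the localizing tensor ideals of
$\StMod(G,\cat O)$ to the subsets of
$\Spec^h(H^*(G;\cat O))\setminus\Spec(\cat O)$.
\end{Thm*}

Our proof starts from three classical facts about group cohomology: finite
generation, the K\"unneth formula, and the double coset formula. It treats all
finite groups and all coefficients at once, so the theorem of Benson, Iyengar,
and Krause \cite{BIK11} for fields comes out as a special case.

\subsection{Overview of results}

We use the categories defined in \cite{Bar21}. Let $R$ be a Noetherian
commutative ring, and let $\rep(G,R)=\mathrm{Fun}(BG,\mathrm{Perf}(R))$ be the
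full subcategory of the derived category $\cat D(R[G])$ on the complexes that
are perfect over $R$. Put $\stmod(G,R)=\rep(G,R)/\Thick(R[G])$ and
\[
\Rep(G,R)=\Ind\rep(G,R),\qquad \StMod(G,R)=\Ind\stmod(G,R).
\]
Both are rigidly-compactly generated tt-categories, and the second is the
quotient of the first by the tensor ideal $\Loc(R[G])$. For $R=\cat O$ this
agrees with the description by lattices, see Proposition~\ref{prop:model}.

Following \cite{BHS23}, such a category $\cat T$ is called \emph{stratified} if
the Balmer--Favi support is a bijection from its localizing tensor ideals to the
subsets of the Balmer spectrum $\Spc(\cat T^c)$. We prove the three forms of the
classification stated in \cite{Bar21}.

\begin{thmx}\label{thm:a}
For every finite group $G$ and every Noetherian commutative ring $R$, the
category $\StMod(G,R)$ is stratified, with Balmer spectrum
$\Spec^h(H^*(G;R))\setminus\Spec(R)$.
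\end{thmx}

\begin{thmx}\label{thm:b}
In the same generality, $\Rep(G,R)$ is stratified, and Balmer's comparison map
$\Spc(\rep(G,R))\to\Spec^h(H^*(G;R))$ is a homeomorphism.
\end{thmx}

\begin{thmx}\label{thm:c}
For a Dedekind domain $\cat O$, support gives a bijection from the non-zero
localizing tensor ideals of $\Lat(G,\cat O)$ to the subsets of
$\Spec^h(H^*(G;\cat O))\setminus\Spec(\cat O)$.
\end{thmx}

These statements are known, and our contribution is the proof. The spectrum was
computed by Benson, Carlson, and Rickard \cite{BCR97} for fields and by Lau
\cite{Lau23} in general. After \cite{BIK11} and \cite{Bar21}, stratification was
extended to regular rings in \cite{Bar22,BIKP22}, and to finite flat group
schemes over Noetherian rings in \cite{BBIKP}.

\subsection{Overview of methods}

The earlier proofs have two parts. One part settles the modular case by passing
to elementary abelian subgroups. This takes Chouinard's theorem, together with
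Quillen stratification or \'etale descent. Elementary abelian groups are then
handled by a BGG correspondence \cite{BIK11}, by $\pi$-points and a form of
Dade's lemma \cite{BIKP17}, or by Mathew's Galois extensions of cochains on tori
\cite{Bar21,Bar22}; see \cite{Kra26} for a recent account of the field case. The
other part changes the coefficients. In \cite{Bar21} it consists of Lau's
theorem, nil-descent, and arithmetic gluing. The shortest versions we know are
the fibrewise reductions of \cite{BIKP22,BBIKP,Gom25}, which take the field case
as input.

We replace the first part by two theorems, each proved in about a page. Let $k$
be a field, let $F$ be a graded field containing $k$, and write $\cat T_F(G)$
for the category of $F$-modules in $\Rep(G,k)$. The first result
(Theorem~\ref{thm:induction}) concerns an arbitrary subgroup.

\begin{thmx}\label{thm:d}
Let $D\subseteq G$ be a subgroup and $Z\in\cat T_F(G)$. If every class in the
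kernel of $H^*(G;k)\to H^*(D;k)$ acts nilpotently on $Z$, then $Z$ is finitely
built from objects induced from $D$.
\end{thmx}

Call $K\in\cat T_F(G)$ \emph{punctual} if each even integral cohomology class
acts on it as a scalar from $F$ plus a nilpotent map. The second result
(Theorem~\ref{thm:diagonal}) is the minimality statement on which stratification
depends.

\begin{thmx}\label{thm:e}
If $K$ is punctual and $X\otimes K\neq0$, then $K$ is finitely built from
objects of the form $X\otimes W$.
\end{thmx}

Here is the idea. A punctual object lives at an $F$-rational point $x$, so
$K\boxtimes K\in\cat T_F(G\times G)$ lives at $(x,x)$, which is on the diagonal.
By Theorem~\ref{thm:d} it is built from objects $\delta_*W$ induced from the
diagonal subgroup. Now regard objects over $G\times G$ as kernels of integral
transforms. The kernel $\delta_*W$ transforms $X$ into $X\otimes W$, while
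$K\boxtimes K$ transforms $X$ into a sum of shifts of $K$.

It then remains to write down one punctual object for each prime ideal and to
check, by Noetherian induction, that these objects generate. The passage from
fields to general $R$ costs only a Bockstein argument and one more use of the
same induction. The whole proof runs as follows:
\[
\begin{matrix}\text{Euler classes}\\ \text{Lemma~\ref{lem:classes}}\end{matrix}
\ \Rightarrow\
\begin{matrix}\text{induction}\\ \text{Theorem~\ref{thm:induction}}\end{matrix}
\ \Rightarrow\
\begin{matrix}\text{minimality}\\ \text{Theorem~\ref{thm:diagonal}}\end{matrix}
\ \Rightarrow\
\begin{matrix}\text{classification}\\ \text{Theorem~\ref{thm:classification}.}\end{matrix}
\]

Several of the ingredients have a history. Deducing generation statements from a
decomposition of the diagonal goes back to Beilinson \cite{Bei78}. Enlarging the
coefficients to make a prime rational is the generic point technique of
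\cite{BCR96,BIKP18}. Classifying localizing ideals by residue objects follows
Neeman \cite{Nee92a} and Hovey, Palmieri, and Strickland \cite{HPS97}. For the
Euler classes, see Remark~\ref{rem:history}. We are not aware of an earlier
derivation of stratification from the diagonal subgroup.

\subsection{Conventions and terminology}

Groups are finite, and $R$ is a Noetherian commutative ring. Our big
tt-categories are presentably symmetric monoidal stable $\infty$-categories
\cite{Lur17}, and tt-functors between them are symmetric monoidal and preserve
colimits. The enhancement is needed only to form module categories and filtered
colimits; localizing subcategories are closed under the latter. We write
$\Thick$, $\Loc$, and $\Loc_\otimes$ for the thick subcategory, localizing
subcategory, and localizing tensor ideal generated by a class of objects.
Gradings are cohomological, and elements, ideals, and localizations of graded
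rings are homogeneous. A \emph{graded field} is a non-zero commutative ring,
concentrated in even degrees, whose non-zero homogeneous elements are units.
Every graded module over it is free.

\section{Categories of representations}

This section fixes notation and collects the standard facts that we use.

\subsection{Adjoints and cohomology operators}

\begin{Rec}\label{rec:adjoint}
A tt-functor $f^*$ between rigidly-compactly generated tt-categories has a right
adjoint $f_*$ that preserves colimits, and there is a natural projection formula
$X\otimes f_*Y\simeq f_*(f^*X\otimes Y)$; see \cite[Thm.~1.3]{BDS16}.
\end{Rec}

\begin{Rec}\label{rec:koszul}
The graded commutative ring $\End^*(\unit)$ acts on every object of a
tt-category. Let $\unit\kos a$ be the cone of
$a\colon\Sigma^{-|a|}\unit\to\unit$, and put
$X\kos(a_1,\dots,a_n)=X\otimes\unit\kos a_1\otimes\dots\otimes\unit\kos a_n$.
\begin{enumerate}
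\item The elements acting nilpotently on an object form an ideal. For
$X\kos(a_1,\dots,a_n)$ this ideal contains each $a_i$, since $a_i^2$ acts as
zero on $\unit\kos a_i$.
\item If $a$ acts nilpotently on $X$, then $X\in\Thick(X\kos a)$. Indeed, $X$ is
a summand of $X\kos a^m$ for large $m$, and $X\kos a^m\in\Thick(X\kos a)$ by the
octahedral axiom.
\item If $a$ acts nilpotently on $X$ and invertibly on $Y$, then $X\otimes Y=0$.
\end{enumerate}
\end{Rec}

In $\Rep(G,R)$ we have $\End^*(\unit)=H^*(G;R)$. We denote the subring of even
classes by $\Hev(G;R)$. It contains the square of every class, and so has the
same homogeneous spectrum.

\begin{Thm}[Evens \cite{Eve61}]\label{thm:evens}
The $R$-algebra $H^*(G;R)$ is finitely generated, and $H^*(G;M)$ is a finitely
generated module over it for each finitely generated $R[G]$-module $M$.
\end{Thm}

It follows that $\Hev(G;R)$ is a finitely generated $R$-algebra, and that
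$\Hom^*(C,C')=H^*(G;C^\vee\otimes C')$ is a finitely generated module over it
for all $C,C'\in\rep(G,R)$.

\subsection{Modules and graded coefficients}

\begin{Rec}\label{rec:j}
The inclusion of $\rep(G,R)$ extends to a tt-functor
$\Rep(G,R)\to\cat D(R[G])$. Its right adjoint $j$ sends $M$ to the ind-object
representing $C\mapsto\Hom_{\cat D(R[G])}(C,M)$. Thus $j$ is exact, lax
symmetric monoidal, and the identity on $\rep(G,R)$. It preserves filtered
colimits of ordinary modules, because each $C\in\rep(G,R)$ has a bounded above
resolution by finitely generated projective modules.

A map $g\colon R\to k$ to a field induces a tt-functor
$g^*\colon\Rep(G,R)\to\Rep(G,k)$. We have $g_*\unit\simeq j(k)$, as both objects
represent $C\mapsto\Hom_{\cat D(k[G])}(g^*C,k)$.
\end{Rec}

Let $k$ be a field. We view a graded $k$-vector space as a complex with zero
differential, and then as an object of $\Rep(G,k)$ by inflation from
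$\cat D(k)=\Rep(1,k)$. This functor is symmetric monoidal, preserves filtered
colimits, and takes short exact sequences to triangles. In particular, a
commutative graded $k$-algebra $A$ concentrated in even degrees becomes a
commutative algebra in $\Rep(G,k)$, and graded $A$-modules become modules over
it.

\begin{Def}
We write $\cat T_A(G)$ for the tt-category of $A$-modules in $\Rep(G,k)$, with
the tensor product over $A$ \cite[\S4.5]{Lur17}.
\end{Def}

This category is rigidly-compactly generated by the objects $A\otimes C$ with
$C\in\rep(G,k)$, and compactness of $C$ gives
\begin{equation}\label{eq:hom}
\Hom^*(A\otimes C,A\otimes C')\cong A\otimes_k\Ext^*_{k[G]}(C,C').
\end{equation}
So $\End^*(\unit)=A\otimes_kH^*(G;k)$, and classes with coefficients in $\Z$, or
in any ring mapping to $k$, act on $\cat T_A(G)$. Group homomorphisms
$u\colon D\to G$ functorially induce $A$-linear tt-functors
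$u^*\colon\cat T_A(G)\to\cat T_A(D)$. If $u$ is an inclusion, then
$u_*\unit\simeq A\otimes k[G/D]$ by \eqref{eq:hom} and Shapiro's lemma, so that
\begin{equation}\label{eq:ind}
u_*u^*Z\simeq Z\otimes k[G/D].
\end{equation}

\begin{Conv}
In the next two sections, $k$ is a field and $F$ is a graded field containing
$k$ in degree $0$.
\end{Conv}

\section{Induction from a subgroup}

The aim of this section is the following criterion.

\begin{Thm}\label{thm:induction}
Let $u\colon D\to G$ be the inclusion of a subgroup and let $Z\in\cat T_F(G)$.
If every class in the kernel of $\res_D\colon H^*(G;k)\to H^*(D;k)$ acts
nilpotently on $Z$, then $Z\in\Thick(u_*W\mid W\in\cat T_F(D))$.
\end{Thm}

\subsection{Transferred Euler classes}

\begin{Rec}\label{rec:euler}
Let $V$ be a unitary representation of a finite group $N$, of complex dimension
$d>0$. Triangulate its unit sphere equivariantly, so that each simplex is fixed
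pointwise by its stabilizer, and let $S\in\rep(N,k)$ be the simplicial chain
complex. The reduced homology of $S$ is $k$ in degree $2d-1$, with trivial
action because unitary maps preserve orientation. So the augmentation $\epsilon$
fits into a triangle
\[
S\xrightarrow{\ \epsilon\ }\unit\xrightarrow{\ e(V)\ }\Sigma^{2d}\unit,
\]
which defines the Euler class $e(V)\in H^{2d}(N;k)$. Let $U\subseteq N$ be a
subgroup.
\begin{enumerate}
\item If $V^U\neq0$, then $\res_Ue(V)=0$, since a $U$-fixed vertex splits
$\epsilon$ over $U$.
\item If $V^U=0$, then $\unit\kos\res_Ue(V)\in\Thick(k[U/U']\mid U'\subsetneq U)$.
Indeed, this cone is a shift of $\res_US$, and $U$ stabilizes no simplex.
\end{enumerate}
\end{Rec}

\begin{Lem}\label{lem:classes}
For each non-trivial subgroup $L\subseteq G$ there is a class $x_L\in H^*(G;k)$
such that:
\begin{enumerate}
\item $\res_Dx_L=0$ for every subgroup $D$ that contains no conjugate of $L$;
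\item $k[G/L]\kos x_L\in\Thick(k[G/L']\mid L'\subsetneq L)$.
\end{enumerate}
\end{Lem}

\begin{proof}
Let $N$ be the normalizer of $L$ in $G$, and set
\[
V=\ker(\mathbb C[N]\to\mathbb C[N/L]),\qquad x_L=\tr_N^Ge(V).
\]
For a subgroup $U\subseteq N$ we have $\dim V^U=[N:U]-[N:UL]$. Hence $V^U=0$ if
and only if $L\subseteq U$; in particular $V\neq0$. The double coset formula
reads
\[
\res_Dx_L=\sum_{DgN}\tr^D_{D\cap gNg^{-1}}\,c_g\,\res_{g^{-1}Dg\cap N}\,e(V),
\]
where $c_g$ is conjugation. By Recollection~\ref{rec:euler}(a), the term indexed
by $g$ vanishes unless $L\subseteq g^{-1}Dg$. This proves (a).

For $D=L$ the same condition says that $g\in N$. Only the trivial double coset
contributes, so $\res_Lx_L=\res_Le(V)$. Therefore $k[G/L]\kos x_L$ is induced
from the object $\unit\kos\res_Le(V)$ of $\rep(L,k)$. As $V^L=0$, part (b)
follows from Recollection~\ref{rec:euler}(b).
\end{proof}

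\subsection{Proof of the criterion}

\begin{proof}[Proof of Theorem~\ref{thm:induction}]
Put $\cat I=\Thick(u_*W\mid W\in\cat T_F(D))$. We show that
$Z\otimes k[G/L]\in\cat I$ for all subgroups $L$, by induction on the order of
$L$. The theorem is the case $L=G$.

If $L$ is conjugate to a subgroup of $D$, we may assume that $L\subseteq D$. By
\eqref{eq:ind}, the object $Z\otimes k[G/L]$ is then pushed forward along
$L\to D\to G$, so it lies in $\cat I$. Otherwise $L$ is non-trivial and
$\res_Dx_L=0$, so $x_L$ acts nilpotently on $Z$.
Recollection~\ref{rec:koszul}(b) and Lemma~\ref{lem:classes}(b) give
\[
Z\otimes k[G/L]\in\Thick(Z\otimes k[G/L]\kos x_L)
\subseteq\Thick(Z\otimes k[G/L']\mid L'\subsetneq L),
\]
and the last category is contained in $\cat I$ by the induction hypothesis.
\end{proof}

\begin{Rem}\label{rem:history}
For $F=k$ and compact $Z$, Theorem~\ref{thm:induction} can be deduced from the
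classification of thick ideals in \cite{BCR97}; we argue in the opposite
direction. Filtrations by induced modules are the subject of Carlson's paper
\cite{Car00}, and induction over subgroups by means of Euler classes is a
standard device in equivariant topology, see for instance \cite{MNN19}.
Transferred Euler classes appear in \cite{HKR00}. The closest precedent we know
for Lemma~\ref{lem:classes} is \cite[\S8]{GL98}, where Green and Leary use
transfers of Chern classes to separate the points of the cohomology variety.
\end{Rem}

\section{Minimality via the diagonal}

We now apply Theorem~\ref{thm:induction} to the diagonal
$\delta\colon G\to G\times G$. Let $\pi_1,\pi_2\colon G\times G\to G$ be the
projections, and put $X\boxtimes Y=\pi_1^*X\otimes\pi_2^*Y$ for
$X,Y\in\cat T_F(G)$.

\begin{Def}
An object $K\in\cat T_F(G)$ is \emph{punctual} if for each $a\in\Hev(G;\Z)$
there is a $\lambda\in F$ of the same degree such that $a-\lambda$ acts
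nilpotently on $K$.
\end{Def}

\begin{Thm}\label{thm:diagonal}
Let $K,X\in\cat T_F(G)$. If $K$ is punctual and $X\otimes K\neq0$, then
$K\in\Thick(X\otimes W\mid W\in\cat T_F(G))$.
\end{Thm}

\subsection{Two cohomological lemmas}

The first lemma is the reason why integral classes suffice in the definition. It
is a well-known Bockstein argument; compare \cite{BH87,Lau23,BIKP22}.

\begin{Lem}\label{lem:bockstein}
For each $b\in H^*(G;\mathbb F_p)$ there is a power $q$ of $p$ such that $b^q$
is the reduction of a class in $\Hev(G;\Z)$.
\end{Lem}

\begin{proof}
Since $b^p$ is zero or of even degree, we may assume that $b$ is even. The
obstruction to lifting a class from $\Z/p^i$ to $\Z/p^{i+1}$ is the Bockstein
$\beta\colon H^*(G;\Z/p^i)\to H^{*+1}(G;\mathbb F_p)$. This is a derivation, so
$\beta(y^p)=py^{p-1}\beta(y)=0$ for even $y$. Let $p^s$ be the $p$-part of
$|G|$. By induction, $b^{p^s}$ lifts to a class $y\in H^*(G;\Z/p^{s+1})$.

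Write $\partial_i\colon H^*(G;\Z/p^i)\to H^{*+1}(G;\Z)$ for the integral
Bockstein. By naturality, $\partial_1(b^{p^s})=p^s\partial_{s+1}(y)$. This
vanishes, because $\partial_{s+1}(y)$ is killed by both $p^{s+1}$ and $|G|$.
Hence $b^{p^s}$ lifts to $\Z$.
\end{proof}

\begin{Lem}\label{lem:kunneth}
For $X,Y\in\cat T_F(G)$ we have
$\pi_{1*}(X\boxtimes Y)\simeq\bigoplus_y\Sigma^{-|y|}X$, where $y$ runs through
a homogeneous $F$-basis of $\Hom^*(\unit,Y)$.
\end{Lem}

\begin{proof}
Each $y$ gives a map $\pi_1^*\Sigma^{-|y|}X\to X\boxtimes Y$, and the adjoints
assemble to a map $\bigoplus_y\Sigma^{-|y|}X\to\pi_{1*}(X\boxtimes Y)$. Applying
$\Hom^*(F\otimes C,-)$ for $C\in\rep(G,k)$ turns it into the external product
\[
\Hom^*(F\otimes C,X)\otimes_F\Hom^*(\unit,Y)\longrightarrow
\Hom^*(\pi_1^*(F\otimes C),X\boxtimes Y),
\]
which we must show to be bijective. In each of the variables $X$ and $Y$, both
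sides are homological and preserve coproducts. So we may take $X=F\otimes C'$
and $Y=F\otimes C''$ with $C',C''\in\rep(G,k)$. By \eqref{eq:hom}, the map is
then obtained by tensoring $F$ with the K\"unneth isomorphism
\[
\Ext^*_{k[G]}(C,C')\otimes_k\Ext^*_{k[G]}(k,C'')\cong
\Ext^*_{k[G\times G]}(C\boxtimes k,C'\boxtimes C'').\qedhere
\]
\end{proof}

\subsection{The diagonal argument}

\begin{proof}[Proof of Theorem~\ref{thm:diagonal}]
We first check that the kernel of $\delta^*\colon H^*(G\times G;k)\to H^*(G;k)$
acts nilpotently on $K\boxtimes K$. By the K\"unneth formula, $\delta^*$ is the
multiplication map of $H^*(G;k)$. Its kernel is therefore generated by the
classes $\pi_1^*b-\pi_2^*b$, where $b$ has positive degree and coefficients in
the prime field of $k$. In characteristic $0$ all such $b$ vanish. In
characteristic $p$, Lemma~\ref{lem:bockstein} provides a power $q$ of $p$ and a
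lift $a\in\Hev(G;\Z)$ of $b^q$. Choose $\lambda\in F$ such that $a-\lambda$ acts
nilpotently on $K$. Since $\pi_1^*\lambda=\pi_2^*\lambda$, we get
\[
(\pi_1^*b-\pi_2^*b)^q=\pi_1^*b^q-\pi_2^*b^q
=\pi_1^*(a-\lambda)-\pi_2^*(a-\lambda).
\]
(If $p$ and $|b|$ are odd, the first equality holds because odd classes square
to zero.) Both terms on the right act nilpotently on $K\boxtimes K$, as
required. Theorem~\ref{thm:induction} now yields
\begin{equation}\label{eq:diagonal}
K\boxtimes K\in\Thick(\delta_*W\mid W\in\cat T_F(G)).
\end{equation}

As $X\otimes K\neq0$, there is a compact $C$ with $\Hom^*(C,X\otimes K)\neq0$.
Replacing $X$ by $X\otimes C^\vee$, we may assume that
$\Hom^*(\unit,K\otimes X)\neq0$. Consider the exact functor
\[
\Phi\colon\cat T_F(G\times G)\to\cat T_F(G),\qquad
\Phi(Z)=\pi_{1*}(Z\otimes\pi_2^*X).
\]
Since $\pi_1\delta=\pi_2\delta=\mathrm{id}$, the projection formula gives
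\[
\Phi(\delta_*W)\simeq\pi_{1*}\delta_*(W\otimes\delta^*\pi_2^*X)\simeq W\otimes X.
\]
On the other hand, $\Phi(K\boxtimes K)\simeq\pi_{1*}(K\boxtimes(K\otimes X))$ has
a shift of $K$ as a summand, by Lemma~\ref{lem:kunneth}. Applying $\Phi$ to
\eqref{eq:diagonal} completes the proof.
\end{proof}

\section{The classification and its consequences}

In this section we attach a residue object to each prime and use these objects
to classify the localizing tensor ideals. The last two subsections translate the
result into the language of Balmer spectra and of lattices.

\subsection{Residue objects}

Choose generators $a_1,\dots,a_n$ of the $R$-algebra $\Hev(G;R)$, and let
$P=R[t_1,\dots,t_n]$ with $|t_i|=|a_i|$. The ring $P$ acts on $\Rep(G,R)$
through the surjection $\theta\colon P\to\Hev(G;R)$ with $\theta(t_i)=a_i$. This
map identifies
\[
\cat V=\Spec^h(H^*(G;R))
\]
with the set of primes of $P$ that contain $\ker\theta$.

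\begin{Def}
For $\fp\in\Spec^h(P)$, let $k$ be the residue field of $R$ at $\fp\cap R$. Let
$F=F(\fp)$ be the graded residue field of $P$ at $\fp$, obtained from $P/\fp$ by
inverting the non-zero homogeneous elements. Extension of scalars is a
tt-functor $f^*\colon\Rep(G,R)\to\Rep(G,k)\to\cat T_F(G)$, and we set
\[
K(\fp)=\unit\kos(t_1-a_1,\dots,t_n-a_n)\in\cat T_F(G),\qquad
\kappa(\fp)=f_*K(\fp).
\]
Here $t_i$ acts as a scalar in $F$, and $a_i$ acts as a cohomology class.
\end{Def}

\begin{Prop}\label{prop:residue}
The objects $\kappa(\fp)\in\Rep(G,R)$ have the following properties.
\begin{enumerate}
\item An element $v\in P$ acts nilpotently on $\kappa(\fp)$ if $v\in\fp$, and
invertibly otherwise.
\item If $X\otimes\kappa(\fp)\neq0$, then $\kappa(\fp)\in\Loc_\otimes(X)$.
\item $\unit\in\Loc(\kappa(\fp)\mid\fp\in\Spec^h(P))$.
\end{enumerate}
\end{Prop}

For (c) we need the usual d\'evissage, in the spirit of \cite{Nee92a}.

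\begin{Lem}\label{lem:devissage}
Let $A$ be a Noetherian commutative graded ring concentrated in even degrees.
Let $\cat C$ be a class of graded $A$-modules that contains $0$ and the graded
residue fields of $A$, is closed under shifts and directed unions, and has the
two-out-of-three property for short exact sequences. Then $A\in\cat C$.
\end{Lem}

\begin{proof}
If not, choose an ideal $\fa$ maximal with $B=A/\fa\notin\cat C$. Call a graded
$B$-module \emph{torsion} if each homogeneous element has non-zero annihilator
in $B$. Torsion modules lie in $\cat C$, because their finitely generated
submodules have finite filtrations by shifts of modules $A/\mathfrak b$ with
$\mathfrak b\supsetneq\fa$. If $B$ has a homogeneous zero divisor $x\neq0$, then
$xB$ and $B/xB$ are torsion. Otherwise $\fa$ is prime, and $B$ embeds in the
graded residue field at $\fa$ with torsion cokernel. Either way $B\in\cat C$, a
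contradiction.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:residue}]
(a) Let $\bar v$ be the image of $v$ in $F$. In the ring $F\otimes_kH^*(G;k)$,
the element $\theta(v)-\bar v$ belongs to the ideal generated by the $t_i-a_i$.
So it acts nilpotently on $K(\fp)$. Now $\bar v$ is zero if $v\in\fp$ and a unit
otherwise, and accordingly $\theta(v)$ acts nilpotently or invertibly on
$K(\fp)$. By naturality of the projection formula, the same is true on
$f_*K(\fp)$.

(b) The map $\Hev(G;\Z)\to H^*(G;k)$ factors through $\Hev(G;R)=\theta(P)$, so
we have just seen that $K(\fp)$ is punctual. If
$X\otimes\kappa(\fp)\simeq f_*(f^*X\otimes K(\fp))$ is non-zero, then
Theorem~\ref{thm:diagonal} gives
$K(\fp)\in\Thick(f^*X\otimes W\mid W\in\cat T_F(G))$. Applying $f_*$, we obtain
\[
\kappa(\fp)\in\Thick(X\otimes f_*W\mid W\in\cat T_F(G))\subseteq\Loc_\otimes(X).
\]

(c) Let $\cat L=\Loc(\kappa(\fp)\mid\fp\in\Spec^h(P))$. Fix a residue field
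$g\colon R\to k$ of $R$. We first show that $g_*\unit\in\cat L$. Put
$A=k[t_1,\dots,t_n]$ and
\[
K=\unit\kos(t_1-a_1,\dots,t_n-a_n)\in\cat T_A(G).
\]
For a graded $A$-module $M$, let $\Psi(M)\in\Rep(G,k)$ be the object underlying
$K\otimes_AM$. The functor $g_*\Psi$ preserves shifts and filtered colimits, and
it takes short exact sequences to triangles. The graded residue fields of $A$
are the $F(\fp)$ with $\fp\cap R=\ker g$, and
$g_*\Psi(F(\fp))\simeq\kappa(\fp)$ by construction. Hence
$g_*\Psi(A)\in\cat L$ by Lemma~\ref{lem:devissage}.

We claim that the composite $\unit\to A\to\Psi(A)$ in $\Rep(G,k)$ is an
equivalence. Let $C\in\rep(G,k)$ and $E=\Hom^*(C,\unit)$, so that
$\Hom^*(C,A)=E[t_1,\dots,t_n]$. As $t_i-a_i$ is monic in $t_i$, these elements
form a regular sequence on this module, with quotient $E$. The long exact
sequences of the $n$ cones thus show that $E\to\Hom^*(C,\Psi(A))$ is bijective,
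which proves the claim.

By Recollection~\ref{rec:j}, we now know that $j(k)\simeq g_*\unit\in\cat L$ for
every residue field $k$ of $R$. Apply Lemma~\ref{lem:devissage} to the ring $R$,
placed in degree $0$, and to the class of modules $M$ for which $j(M)\in\cat L$
once the grading is forgotten and $G$ acts trivially. This gives
$\unit=j(R)\in\cat L$.
\end{proof}

\subsection{The classification of localizing ideals}

For $X\in\Rep(G,R)$, put
\[
\sigma(X)=\{\fp\in\Spec^h(P)\mid X\otimes\kappa(\fp)\neq0\},
\]
and for a class of objects $\cat L$ put
$\sigma(\cat L)=\bigcup_{X\in\cat L}\sigma(X)$. The objects annihilated by
$\kappa(\fp)$ form a localizing tensor ideal, so
$\sigma(\Loc_\otimes(\cat L))=\sigma(\cat L)$. On compact objects, $\sigma$ is
the cohomological support:

\begin{Lem}\label{lem:compact}
For $C\in\rep(G,R)$ we have $\sigma(C)=\{\fp\mid\End^*(C)_\fp\neq0\}$, which is
a closed set. In particular, $\kappa(\fp)\neq0$ if and only if $\fp\in\cat V$.
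\end{Lem}

\begin{proof}
If $\End^*(C)_\fp=0$, then some $v\notin\fp$ acts as zero on $C$. It acts
invertibly on $\kappa(\fp)$, so $C\otimes\kappa(\fp)=0$.

Suppose that $\End^*(C)_\fp\neq0$. Write $\fp=(v_1,\dots,v_m)$ and consider the
coproduct preserving homological functor
\[
h(X)=\Hom^*(C,(C\otimes X)\kos(v_1,\dots,v_m))_\fp.
\]
For compact $C'$, the $P_\fp$-module $M=\Hom^*(C,C')_\fp$ is finitely generated
by Theorem~\ref{thm:evens}, and $M/v_iM$ embeds in $\Hom^*(C,C'\kos v_i)_\fp$.
Using Nakayama's lemma $m$ times, we find $h(\unit)\neq0$. By
Proposition~\ref{prop:residue}(c), there is then a prime $\fq$ with
$h(\kappa(\fq))\neq0$, and in particular $\fq\in\sigma(C)$. No $v_i$ can act
invertibly on $\kappa(\fq)$, so $\fp\subseteq\fq$. Each element of $\fq$ acts
nilpotently on the non-zero $P_\fp$-module $h(\kappa(\fq))$, so
$\fq\subseteq\fp$. Thus $\fp\in\sigma(C)$.

The set is closed because $\End^*(C)$ is finitely generated, and the last
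assertion is the case $C=\unit$.
\end{proof}

\begin{Thm}\label{thm:classification}
For $\cat T=\Rep(G,R)$ and $\cat U=\cat V$, the following statements hold.
\begin{enumerate}
\item The map $\cat L\mapsto\sigma(\cat L)$ is a bijection from the localizing
tensor ideals of $\cat T$ to the subsets of $\cat U$, with inverse
$\cat Y\mapsto\{X\mid\sigma(X)\subseteq\cat Y\}$.
\item $\sigma(X\otimes Y)=\sigma(X)\cap\sigma(Y)$ for all $X,Y\in\cat T$.
\item The sets $\sigma(C)$ with $C$ compact are exactly the closed subsets of
$\cat U$.
\end{enumerate}
\end{Thm}

\begin{proof}
(a) Tensoring Proposition~\ref{prop:residue}(c) with $X$ shows that $X$ lies in
$\Loc(X\otimes\kappa(\fp)\mid\fp\in\sigma(X))$. Together with
Proposition~\ref{prop:residue}(b), this gives
\[
\Loc_\otimes(X)=\Loc_\otimes(\kappa(\fp)\mid\fp\in\sigma(X)).
\]
Hence $X$ belongs to a localizing tensor ideal $\cat L$ if and only if
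$\sigma(X)\subseteq\sigma(\cat L)$. In particular, only the zero object has
empty support. For $\fp\neq\fq$ we have $\kappa(\fp)\otimes\kappa(\fq)=0$, by
Proposition~\ref{prop:residue}(a) and Recollection~\ref{rec:koszul}(c). So
$\sigma(\kappa(\fp))=\{\fp\}$ for $\fp\in\cat V$, by Lemma~\ref{lem:compact}.
Any $\cat Y\subseteq\cat V$ is therefore the support of
$\Loc_\otimes(\kappa(\fp)\mid\fp\in\cat Y)$.

(b) If $\fp\in\sigma(X)\cap\sigma(Y)$, then $\Loc_\otimes(X\otimes Y)$ contains
$\kappa(\fp)\otimes Y$. This object is non-zero and its support is contained in
$\{\fp\}$, so $\fp\in\sigma(X\otimes Y)$. The other inclusion is clear.

(c) These sets are closed by Lemma~\ref{lem:compact}. For $a\in H^*(G;R)$,
Proposition~\ref{prop:residue}(a), applied to a preimage of $a^2$, gives
\begin{equation}\label{eq:cone}
\sigma(\unit\kos a)=\{\fp\in\cat V\mid a\in\fp\}.
\end{equation}
Every closed set is a finite intersection of such sets, so (b) applies.
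\end{proof}

Let $\rho^*\colon\Rep(G,R)\to\StMod(G,R)$ be the quotient functor. We define
$\sigma$ on $\StMod(G,R)$ as before, using the objects $\rho^*\kappa(\fp)$.

\begin{Cor}\label{cor:stmod}
Statements (a)--(c) of Theorem~\ref{thm:classification} also hold for
$\cat T=\StMod(G,R)$ and $\cat U=\cat V\setminus\Spec(R)$.
\end{Cor}

\begin{proof}
The module $\End^*(R[G])$ is concentrated in degree $0$ and free of rank $|G|$
over $R$. By Lemma~\ref{lem:compact}, $\sigma(R[G])$ consists of the primes
containing $H^{>0}(G;R)$, which is the copy of $\Spec(R)$ in $\cat V$. So
$\rho^*X=0$ if and only if $\sigma(X)\subseteq\Spec(R)$. Applying this to
$X\otimes\kappa(\fp)$, we get $\sigma(\rho^*X)=\sigma(X)\setminus\Spec(R)$.

The functor $\rho^*$ is essentially surjective, and the localizing tensor ideals
of the quotient correspond to those of $\Rep(G,R)$ that contain $R[G]$. This
gives (a) and (b). For (c), note that a compact object $C$ is a summand of some
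$C\oplus C'\in\stmod(G,R)$. The cone $C\oplus\Sigma C$ of $0\oplus\mathrm{id}$
then comes from $\rep(G,R)$ and has the same support as $C$.
\end{proof}

\subsection{Stratification over the Balmer spectrum}

It remains to identify $\sigma$ with the Balmer--Favi support. This step is
formal, compare \cite[\S7]{BHS23}, and we include the argument.

\begin{proof}[Proof of Theorems~\ref{thm:a} and~\ref{thm:b}]
Let $(\cat T,\cat U)$ be as in Theorem~\ref{thm:classification} or
Corollary~\ref{cor:stmod}. If $\cat J$ is a thick tensor ideal of $\cat T^c$,
then $\Loc(\cat J)$ is a tensor ideal, and its compact objects are those of
$\cat J$ by \cite[Lem.~2.2]{Nee92b}. So (a) gives
$\cat J=\{C\in\cat T^c\mid\sigma(C)\subseteq\sigma(\cat J)\}$. In view of (b)
and (c), $\sigma$ is thus a support datum on $\cat T^c$ which matches the thick
tensor ideals, all of them radical, with the specialization closed subsets of
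the Noetherian spectral space $\cat U$. For any such support datum,
\cite[Thm.~5.2]{Bal05} says that
\[
\cat U\longrightarrow\Spc(\cat T^c),\qquad
\fp\longmapsto\{C\mid\fp\notin\sigma(C)\},
\]
is a homeomorphism that identifies $\sigma$ with Balmer's support on $\cat T^c$.
For $\cat T=\Rep(G,R)$, its inverse is the comparison map
$\cat P\mapsto(a\mid\unit\kos a\notin\cat P)$ of \cite{Bal10}, by
\eqref{eq:cone}.

Next we recall the definition of $\Supp$ from \cite{BF11}. For a specialization
closed subset $\cat Y$, let $\cat J$ be the ideal of compact objects supported
in $\cat Y$. There is a triangle $e_{\cat Y}\to\unit\to f_{\cat Y}$ with
$e_{\cat Y}\in\Loc(\cat J)$ and $f_{\cat Y}\otimes\cat J=0$. Writing
$\{\fp\}=\cat Y\setminus\cat Y'$ with $\cat Y,\cat Y'$ specialization closed,
one declares that $\fp\in\Supp(X)$ if
$e_{\cat Y}\otimes f_{\cat Y'}\otimes X\neq0$.

Now $\sigma(e_{\cat Y})\subseteq\cat Y$, and $\sigma(f_{\cat Y})$ is disjoint
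from $\cat Y$ by (b). The triangle shows that these two supports cover $\cat U$,
so they are $\cat Y$ and its complement. By (b), the object
$e_{\cat Y}\otimes f_{\cat Y'}\otimes X$ has support $\{\fp\}\cap\sigma(X)$, and
so it is non-zero exactly when $\fp\in\sigma(X)$. Hence $\Supp=\sigma$, and (a)
says that $\cat T$ is stratified.
\end{proof}

\begin{Rem}
Statement (b) is the tensor product formula of \cite{Bar21}. The telescope
conjecture for both categories follows as it does there: in a stratified
category with Noetherian spectrum, every smashing ideal is generated by compact
objects \cite[Thm.~9.11]{BHS23}.
\end{Rem}

\subsection{Stratification for lattices}

Let $\cat O$ be a Dedekind domain. With the short exact sequences of modules,
$\Lat(G,\cat O)$ is a Frobenius category whose projective objects are the
projective $\cat O[G]$-modules. We write $\underline{\Lat}(G,\cat O)$ for its
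stable category, $\underline{\Hom}$ for the morphisms there, and $\Omega$ for
the syzygy functor. The next comparison is known \cite{Bar21,BBIKP}. We give a
direct proof, which is independent of the classification.

\begin{Prop}\label{prop:model}
The functor $\rho^*j$ induces an equivalence of tensor-triangulated categories
from $\underline{\Lat}(G,\cat O)$ to the homotopy category of
$\StMod(G,\cat O)$.
\end{Prop}

\begin{proof}
By Recollection~\ref{rec:j}, $\rho^*j$ preserves sums of lattices, kills
projective modules, and takes short exact sequences to triangles. So it induces
an exact functor that preserves coproducts. A lattice is the directed union of
its finitely generated submodules, and these are lattices because $\cat O$ is
Dedekind. Hence the structure map $jM\otimes jN\to j(M\otimes N)$, being an
equivalence for finitely generated lattices, is one for all lattices.

The finitely generated lattices are compact in $\underline{\Lat}(G,\cat O)$.
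They are the maximal Cohen--Macaulay modules over the Gorenstein ring
$\cat O[G]$. Buchweitz's theorem \cite[Thm.~4.4.1]{Buc21} therefore identifies
their stable category, via our functor, with the bounded derived category of
finitely generated modules modulo perfect complexes, which is
$\stmod(G,\cat O)$. It thus suffices to show that they generate
$\underline{\Lat}(G,\cat O)$.

Suppose that $\underline{\Hom}(C,M)=0$ for all finitely generated lattices $C$.
For each left ideal $I\subseteq\cat O[G]$ we get
\[
\Ext^2_{\cat O[G]}(\cat O[G]/I,M)\cong\Ext^1_{\cat O[G]}(I,M)
\cong\underline{\Hom}(\Omega I,M)=0.
\]
By Baer's criterion, $M$ has injective dimension at most $1$. So
$\underline{\Hom}(M,M)\cong\Ext^2_{\cat O[G]}(\Omega^{-2}M,M)=0$, and $M$ is
stably zero.
\end{proof}

Together with Theorem~\ref{thm:a}, this proves the theorem stated at the start
of the paper. Finally, a \emph{localizing tensor ideal} of $\Lat(G,\cat O)$ is a
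full subcategory that is closed under sums, summands, and tensoring with
arbitrary lattices, and has the two-out-of-three property for short exact
sequences.

\begin{proof}[Proof of Theorem~\ref{thm:c}]
Suppose that such an ideal contains a lattice $M\neq0$. As an $\cat O$-module,
$M$ has a non-zero ideal $I$ of $\cat O$ as a summand. Up to isomorphism,
$\cat O[G]\otimes M$ does not depend on the action of $G$ on $M$, so $\cat O[G]$
is a summand of $\cat O[G]\otimes M\otimes I^{-1}$. The non-zero localizing
tensor ideals of $\Lat(G,\cat O)$ are thus the ones containing all projective
modules, and these correspond to the localizing tensor ideals of the stable
category. Now apply Proposition~\ref{prop:model} and Theorem~\ref{thm:a}.
\end{proof}

\end{document}
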